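\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\dimH}{\dim_{\mathrm H}}

\begin{document}

\title[Two measures of full dimension from three rectangles]{Two measures of full dimension\\ from three rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barral and Feng disproved a conjecture of Gatzouras and Peres by constructing a Gatzouras--Lalley carpet with two ergodic measures of full Hausdorff dimension. We give a simpler proof, which applies the intermediate value theorem to a one-parameter family of carpets. Our carpet is generated by three maps, the least possible number. The same idea gives carpets with arbitrarily many ergodic measures of full dimension.
\end{abstract}

\maketitle

\section{Introduction}

In the unit square choose finitely many disjoint closed horizontal strips of height less than $1$, called \emph{rows}. In each row choose finitely many disjoint closed rectangles, each as high as the row and narrower than it is high. Let $S_i(u,v)=(\alpha_iu+u_i,\beta_iv+v_i)$, with $0<\alpha_i<\beta_i<1$, map the square onto the $i$th rectangle. The attractor $K=\bigcup_iS_i(K)$ is a \emph{Gatzouras--Lalley carpet}. The expanding map equal to $S_i^{-1}$ on $S_i(K)$ is conjugate to a full shift, and we identify the two. An ergodic measure $\mu$ has \emph{full dimension} if $\dimH\mu=\dimH K$.

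\subsection*{Previous results}
Lalley and Gatzouras \cite{LG} proved that a measure of full dimension exists, and Gatzouras and Peres \cite{GP} conjectured that it is unique. Uniqueness holds for Bedford--McMullen carpets \cite{KP} and for certain perturbations of them \cite{L}. Barral and Feng \cite{BF} disproved the conjecture. Their concrete example has $151$ maps, and they state that it has exactly two Bernoulli measures of full dimension. Non-uniqueness is also known for horseshoes \cite{R} and for other classes of self-affine sets \cite{KV,MS}.

For Gatzouras--Lalley carpets, the only proof we know is that of \cite{BF}. It uses symmetry and a curvature comparison to find a parabola that touches the entropy function twice from above. It then solves a nonlinear system to factor the parabola, and fits five parameters of the carpet to the factors.

\subsection*{What is new}
We give a simpler proof of the Barral--Feng theorem, in the following sharper form.

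\begin{theorem}\label{main}
There is $a\in(0,\frac12)$ such that the Gatzouras--Lalley carpet generated by
\begin{gather*}
S_1(u,v)=\bigl(au,\tfrac9{16}v\bigr),\qquad
S_2(u,v)=\bigl(au+1-a,\tfrac9{16}v\bigr),\\
S_3(u,v)=\bigl(a^{99}u,\tfrac1{16}v+\tfrac{15}{16}\bigr)
\end{gather*}
has exactly two ergodic measures of full dimension. Both are fully supported Bernoulli measures.
\end{theorem}

The idea is as follows. As $a$ increases, the optimal frequency of the map $S_3$ passes from above $1/100$ to below $1/100$. It never equals $1/100$, so it must jump, and at the jump there are two optimal frequencies. This is the familiar mechanism of a first-order phase transition. It needs no symmetry, no auxiliary curve and no solving of equations, and the constants need no tuning: any larger exponent can replace $99$. In exchange, $a$ is determined implicitly rather than by a formula.

We keep from \cite{BF} the starting point of applying the dimension formula to a carpet with two rows, but we use no result of that paper. Sections \ref{formula} and \ref{proof} contain the whole proof. Section \ref{more} contains complements, including the following theorem, which also appears to be new.

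\begin{theorem}\label{many}
For every $k\ge2$ there is a Gatzouras--Lalley carpet with $k$ rows and at least $k$ ergodic measures of full dimension.
\end{theorem}

\section{The dimension formula}\label{formula}

Let $\mu$ be an ergodic measure, let $\nu$ be its image on sequences of rows, and let $h$ denote entropy. Put $\psi=\sum_i\mu[i]\log(1/\beta_i)$ and $\phi=\sum_i\mu[i]\log(1/\alpha_i)$, so that $0<\psi<\phi$. We quote the two standard formulas that also underlie \cite{BF}:
\begin{equation}\label{dim}
\dimH\mu=\frac{h(\nu)}{\psi}+\frac{h(\mu)-h(\nu)}{\phi},
\qquad
\dimH K=\max_{\mu\text{ Bernoulli}}\dimH\mu .
\end{equation}
The second, and the first for Bernoulli measures, are due to Lalley and Gatzouras \cite{LG}. The first for general ergodic measures is a case of \cite[Theorem 2.11]{FH}; we need it only to exclude further measures of full dimension.

Suppose that row $j$ has height $b_j$ and contains $n_j$ rectangles, all of width $a_j$. For a probability vector $q$ on the rows, write $H(q)=-\sum_jq_j\log q_j$, and let $\mu_q$ be the Bernoulli measure giving weight $q_j/n_j$ to each rectangle in row $j$.

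\begin{lemma}
The ergodic measures of full dimension are exactly the measures $\mu_q$ for which $q$ maximizes
\[
D(q)=\frac{H(q)}{\sum_jq_j\log(1/b_j)}+\frac{\sum_jq_j\log n_j}{\sum_jq_j\log(1/a_j)} .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be ergodic and give mass $q_j$ to row $j$. The entropy of a stationary process is at most that of its first symbol, with equality exactly when the symbols are independent. Hence $h(\nu)\le H(q)$ and $h(\mu)\le H(q)+\sum_jq_j\log n_j$, and both are equalities if and only if $\mu=\mu_q$. In \eqref{dim}, the coefficients $1/\psi-1/\phi$ of $h(\nu)$ and $1/\phi$ of $h(\mu)$ are positive and depend only on $q$. So $\dimH\mu\le D(q)$, with equality if and only if $\mu=\mu_q$, and $\dimH K=\max D$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Write $a=2^{-1/t}$ with $0<t<1$. Then $a<\frac12$, so the three rectangles are disjoint and narrower than they are high. Let $x$ be the weight of the top row, and write $H(x)=H(1-x,x)$. By the Lemma, we must count the maximizers on $[0,1]$ of
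\[
D_t(x)=f(x)+t\,g(x),\qquad f(x)=\frac{H(x)}{\psi(x)},\qquad g(x)=\frac{1-x}{1+98x},
\]
where $\psi(x)=-2\bigl[(1-x)\log\frac34+x\log\frac14\bigr]$. Put $c=1/100$. We use three facts.
\begin{itemize}
\item $0\le f\le\frac12=f(\frac14)$, by Gibbs' inequality.
\item $f<\frac14$ on $[0,c]$, since there $H\le c(1+\log100)<0.06$ and $\psi\ge\log\frac{16}9>\frac12$.
\item $g$ is strictly decreasing, with $g(0)=1$, $g(c)=\frac12$ and $g(1)=0$.
\end{itemize}

\subsection*{There are two maximizers}
The functions
\[
L(t)=\max_{[0,c]}D_t,\qquad R(t)=\max_{[c,1]}D_t
\]
are continuous for $0\le t\le1$. The three facts give
\[
L(0)<\tfrac12=R(0),\qquad L(1)\ge D_1(0)=1>R(1).
\]
So there is $t\in(0,1)$ with $L(t)=R(t)$. Fix this $t$. The point $c$ does not maximize $D_t$, because
\[
D_t(c)<\tfrac14+\tfrac t2\le\tfrac12\bigl(D_t(\tfrac14)+D_t(0)\bigr).
\]
Hence $D_t$ has a global maximizer on each side of $c$. This already disproves the conjecture of Gatzouras and Peres.

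\subsection*{There are no others}
Let $s=\max D_t$. Every maximizer lies in $(0,1)$, because $D_t(1)=0$ and $D_t$ has slope $+\infty$ at $0$. The corresponding measures are therefore fully supported.

The maximizers are the zeros of the nonnegative function
\[
G=(s-D_t)\psi=(s-tg)\psi-H,
\]
so they are also zeros of $G'$. If there were three, Rolle's theorem would give at least five zeros of $G'$, and then four zeros of $G''$, in $(0,1)$. But $(s-tg)\psi$ is an affine function plus a multiple of $1/(1+98x)$. Thus, for some constant $C$,
\[
G''(x)=\frac{C}{(1+98x)^3}+\frac1{x(1-x)} .
\]
This vanishes only at roots of the cubic $(1+98x)^3+Cx(1-x)$, so at most three times. \qed

\section{Complements}\label{more}

\subsection*{The parameter is unique}
The equation $L(t)=R(t)$ has only one solution. Suppose that $t<t'$ were two, and take maximizers $x<c$ of $D_t$ and $y>c$ of $D_{t'}$. Adding $D_t(x)\ge D_t(y)$ and $D_{t'}(y)\ge D_{t'}(x)$ gives $g(y)\ge g(x)$, which is false.

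\subsection*{Three maps are necessary}
With one map, $K$ is a point. With two maps, either they share a row and $h(\nu)=0$, or they do not and $h(\nu)=h(\mu)$. Accordingly \eqref{dim} reads $\dimH\mu=h(\mu)/\sum_i\mu[i]\log(1/r_i)$ with $r_i=\alpha_i$ or with $r_i=\beta_i$. By Gibbs' inequality, the only maximizer is the Bernoulli measure with weights $(r_1^d,r_2^d)$, where $r_1^d+r_2^d=1$.

\subsection*{Equal heights or equal widths}
Section \ref{proof} applies in the same way to a row of height $(1-p)^2$ with $n\ge(1-p)^{-2}$ rectangles of width $a=n^{-1/t}$, together with a row of height $p^2\ge n^{-N}$ with one rectangle of width $a^N$. Now $g(x)=(1-x)/(1-x+Nx)$, $c=1/(N+1)$ and $\max f=f(p)=\frac12$. One only has to check that $f<\frac14$ on $[0,c]$.
\begin{itemize}
\item For $(p,n,N)=(\frac12,4,99)$ all heights are equal, and $f<0.06/\log4$ on $[0,c]$.
\item For $(p,n,N)=(\frac{15}{16},256,1)$ all widths are equal, as in \cite{BF}, and on $[0,c]$ we have $H\le\log2$ and $\psi>4\log2$.
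\end{itemize}
So each of these families also contains a carpet with exactly two ergodic measures of full dimension.

\subsection*{Proof of Theorem \ref{many}}
We make the maxima over $k$ regions equal, using Brouwer's theorem in place of the intermediate value theorem. Put
\[
d_j=\frac{\log j}{4\log k}\quad(1\le j\le k),\qquad
\gamma=\min_{j<k}(d_{j+1}-d_j),\qquad
E=\bigl[-\tfrac\gamma4,\tfrac\gamma4\bigr]^k .
\]
For $e\in E$ let $t_j=\frac12-d_j+e_j\in[\frac3{16},\frac9{16}]$. Let $N$ be a large integer. Take $k$ rows of height $k^{-4}$, and put $n_j=2^{N^j}$ rectangles of width $a_j=n_j^{-1/t_j}$ in row $j$. This is possible because $n_ja_j<1$ and $a_j<2^{-N}<k^{-4}$. The function in the Lemma is
\[
D_e(q)=F(q)+\Bigl(\sum_i\frac{w_i}{t_i}\Bigr)^{-1},
\qquad F(q)=\frac{H(q)}{4\log k},\qquad w_i=\frac{q_iN^i}{\sum_rq_rN^r}.
\]
The compact sets $C_j=\{q:w_j=\max_iw_i\}$ cover the simplex and do not depend on $e$. So $m_j(e)=\max_{C_j}D_e$ is continuous in $e$. Below, $o(1)$ refers to $N\to\infty$ and is uniform in $q$ and $e$.

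The uniform vector on $\{1,\dots,j\}$ lies in $C_j$, and it has $F=d_j$ and $w_j=1-o(1)$. Hence
\begin{equation}\label{lower}
m_j(e)\ge d_j+t_j-o(1)=\tfrac12+e_j-o(1).
\end{equation}

For an upper bound, take $q\in C_j$ and let $l$ be the least index with $w_l\ge N^{-1/2}$. For $i>l$ we have $q_i=q_l(w_i/w_l)N^{l-i}\le N^{-1/2}$, so $F(q)\le d_l+o(1)$. Since $w_i=o(1)$ for $i<l$, and $w_l\le w_j$,
\[
\sum_iw_id_i\ge d_l+\gamma(1-w_l)-o(1)\ge F(q)+\gamma(1-w_j)-o(1).
\]
Also $\sum_iw_ie_i\le e_j+\frac\gamma2(1-w_j)$. The harmonic mean is at most the arithmetic mean, so
\begin{equation}\label{upper}
D_e(q)\le F(q)+\sum_iw_it_i\le\tfrac12+e_j-\tfrac\gamma2(1-w_j)+o(1).
\end{equation}

By \eqref{lower} and \eqref{upper}, the continuous map $e\mapsto\bigl(\frac12+e_j-m_j(e)\bigr)_{j=1}^k$ is uniformly $o(1)$. For large $N$ it maps $E$ into itself, so it has a fixed point $e=o(1)$. At this point $m_j(e)=\frac12$ for all $j$, so every $C_j$ contains a global maximizer of $D_e$. By \eqref{upper}, that maximizer has $w_j=1-o(1)>\frac12$. The $k$ maximizers are therefore distinct, and the Lemma completes the proof. \qed

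\end{document}
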